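\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\row}{\mathrm{row}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\td}{\tilde\partial}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}

\title{Quantum Weight Reduction with Optimal Relative Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
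Weight reduction turns a quantum code of weight $w$ into an equivalent code of constant weight. The most efficient known procedure, due to Hsieh, Li and Lin, maps an $[[n,k,d]]$ CSS code to an $[[O(nw^2\log w),k,\Omega(dw)]]$ code with check weight $5$ and qubit weight $6$. We raise the distance to $\Omega(dw\log w)$ and keep all the other parameters. The relative distance then drops by a factor $O(w)$, and we prove that this is optimal among local procedures. We also prove that local procedures need $\Omega(nw^2)$ qubits.

The construction applies to non-CSS stabilizer codes as well, with constant output weights. For codes in which each check overlaps $O(w)$ others, such as dense codes and LDPC codes over large alphabets, it gives $[[O(nw^2),k,\Omega(dw)]]$, with no logarithm in the number of qubits.
\end{abstract}

\section{Introduction}

A stabilizer check is easy to measure only if it involves few qubits, and the checks can be measured in parallel only if each qubit belongs to few of them. Many natural operations on codes, including concatenation and products, destroy these properties. Weight reduction restores them. It has been used to build quantum low-density parity-check (qLDPC) codes~\cite{Has21} and quantum locally testable codes~\cite{WLH}, and to measure logical operators~\cite{WY,IGND}.

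The procedure has two costs: the code becomes longer, and its relative distance $d/n$ decreases. The second cost decides whether weight reduction can be alternated with distance amplification, in the way that Dinur's proof of the PCP theorem alternates gap amplification with steps that restore locality~\cite{Din}. The best known procedure~\cite{HLL} multiplies the length by $O(w^2\log w)$ and divides the relative distance by $O(w\log w)$. Its authors give heuristic reasons to expect that these bounds are optimal for their framework, and they ask whether other techniques can do better. This leaves the following question.

\begin{quote}
\emph{How much relative distance, and how many qubits, does it cost to reduce the weight of a quantum code from $w$ to a constant?}
\end{quote}

For local procedures, we answer the first part up to a constant and the second up to a factor $\log w$.

\subsection{Our results}

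The output of a weight reduction must be tied to its input, since otherwise one could discard the input and return a good qLDPC code. We call the output an \emph{$R$-local replacement} if it can be laid out on the Tanner graph of the input so that its checks, and the maps translating between the two codes, reach a distance of at most $R$ (Definition~\ref{def:local}). Any number of qubits may sit at one vertex. The procedures of~\cite{HLL,YBW} are $2$-local.

\begin{theorem}[Main theorem]\label{thm:main}
Every $[[n,k,d]]$ stabilizer code of weight at most $w$ has an $O(1)$-local replacement of constant weight with parameters
\[
[[\,O(nw^2\log w),\;k,\;\Omega(dw\log w)\,]].
\]
If the input is CSS, then the output is CSS with check weight $\le5$ and qubit weight $\le6$. More generally, the parameters $[[O(nw^2L),k,\Omega(dwL)]]$ are achievable for every integer $L$ with $\log w\le L\le w$.
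\end{theorem}

Our second result lowers the number of qubits. A check can overlap about $w^2$ other checks, and the full logarithm is needed in our construction only when it overlaps polynomially more than $w$.

\begin{theorem}\label{thm:overlap}
Suppose in addition that the input has $O(n)$ checks, each of which shares a qubit with at most $\mu$ checks. Then the parameters
\[
[[\,O(nw^2\log(2+\mu/w)),\;k,\;\Omega(dw)\,]]
\]
are achievable, with the same weights and locality as in Theorem~\ref{thm:main}.
\end{theorem}

Our third result gives lower bounds. They hold for CSS and non-CSS outputs, and they assume nothing about how the output is built apart from locality.

\begin{theorem}\label{thm:lower}
Let $w$ be larger than an absolute constant and let $R\ge1$ be an integer. There are two infinite families of constant-rate CSS codes of weight at most $w$ with the following properties. Let an $[[n,k,d]]$ member have an $R$-local replacement with $N$ qubits, distance $D$ and qubit weight $\Delta$.
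\begin{enumerate}
\item[(a)] In the first family, which is asymptotically good, $\displaystyle \frac DN=O\Big(\frac{R\Delta}{w}\cdot\frac dn\Big)$.
\item[(b)] In the second family, $N=\Omega(nw^2/\Delta^2)$.
\end{enumerate}
The implied constants are absolute.
\end{theorem}

The gain in Theorem~\ref{thm:main} is a factor $\log w$. By part (a), this is all that a local procedure can gain with $O(nw^2\log w)$ qubits.

\subsection{History of weight reduction}

Hastings~\cite{Has17,Has21} gave the first general procedure for CSS codes, with losses polynomial in $w$. Hsieh, Li and Lin~\cite{HLL} replaced each qubit by a $\Theta(w)\times\Theta(w)$ surface code and each check by one of Berdnikov's parsimonious cones~\cite{Ber}. A detailed account of these cones appears in~\cite{YCHLW}. Yuan, Baspin and Williamson~\cite{YBW} then gave a larger but simpler construction based on layer codes~\cite{WB}. Yuan and Baspin~\cite{YB} extended it to non-CSS codes, using $O(nw^8)$ qubits with check weight $9$ and qubit weight $8$. The table compares the results for CSS codes.

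\begin{center}
\begin{tabular}{lcccc}
\toprule
 & Qubits & Distance & Loss in $d/n$ & Check, qubit weight\\
\midrule
\cite{YBW} & $O(nw^8)$ & $\Omega(dw^3)$ & $O(w^5)$ & $6,\ 6$\\
\cite{HLL} & $O(nw^2\log w)$ & $\Omega(dw)$ & $O(w\log w)$ & $5,\ 6$\\
Theorem~\ref{thm:main} & $O(nw^2\log w)$ & $\Omega(dw\log w)$ & $O(w)$ & $5,\ 6$\\
Theorem~\ref{thm:lower} & $\Omega(nw^2)$ & & $\Omega(w)$ & $O(1)$\\
\bottomrule
\end{tabular}
\end{center}

\subsection{Technical overview}

In~\cite{HLL}, a qubit gadget has size $w^2$ and a check gadget has size $w^2\log w$. The distance bound comes from the qubit gadgets alone, so most of the qubits do not contribute to it. We enlarge the qubit gadgets by a factor $L$ in three steps.

\emph{Thick patches.} Enlarging a surface code by a factor $L$ gains only $\sqrt L$ in distance. We instead take its product with a good qLDPC code $Q$ of length $O(L)$, which gains a factor $L$. The product still has $w$ disjoint representatives of each logical operator, one for each check on the qubit.

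\emph{Freezing.} The product encodes $\Theta(L)$ qubits, and we want one. We fix the others by new checks, each placed on a spare row of the patch.

\emph{Paying the logarithm once.} A check now acts on $O(w^2L)$ qubits. A generic cone for it would have size $w^2L\log w$, which would cancel the gain. However, we can choose the logical operators of $Q$ so that different checks meet in only one of the $O(L)$ layers of the patch. Outside that layer, the graph to be coned is a product, and its cycles are generated by squares and by the cycles of its factors. The cost becomes $w^2L+w^2\log w$. In the one remaining layer we use a merge tree, whose size adapts to the number of overlapping checks and gives Theorem~\ref{thm:overlap}.

\subsection{Analysis of distance}

The distance of the construction follows from the usual cleaning argument with expanders~\cite{Has21,WY,Yuan}.

For the converse, we take an input code that lies over a graph of large girth. Given an edge $e$ of that graph and a local matrix $M$, let $\nabla_eM$ keep only the entries of $M$ that cross $e$. This operation obeys the Leibniz rule, so it can be carried from a code to any local replacement. One derivative shows that the new checks crossing a typical edge support a logical operator, which bounds the distance. Two derivatives produce $\Omega(nw^2)$ linearly independent matrices supported on pairs of overlapping new checks, which bounds the length.

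\subsection{Future directions}

\paragraph{The remaining logarithm.} If only distance $\Omega(dw)$ is required, the optimal length lies between $nw^2$ and $nw^2\log w$, and we do not close this gap. Linear-size cones for all cubic graphs would imply that there are superexponentially many bounded-degree complexes with $H_1=0$. The analogous counting problem for triangulated spheres is open~\cite{DP}.

\paragraph{Long-range procedures.} Theorem~\ref{thm:lower}(a) shows that a procedure that preserves relative distance must have range $\Omega(w)$. We do not know whether any range depending only on $w$ is enough.

\subsection{Related works}

The overall layout, with a patch for each qubit and a cone over an expander for each check, is that of~\cite{HLL}. We also invoke their theorem, at constant weight, to reach the constants $5$ and $6$. Our patch is a homological product~\cite{BH}, and amounts to two rounds of distance balancing~\cite{Has17,EKZ}. Filling the cycles of a thickened graph in a single layer goes back to~\cite{Has21}. We attach the cones by gauging~\cite{WY,IGND}, and the correction that makes two gauged checks commute is the line defect of~\cite{WB}, in the non-CSS form of~\cite{YB}. The merge tree is a standard structure from range searching~\cite{CG}, and the connection between cones and sorting is from~\cite{Ber}. What is new in the construction is that the logarithmic cost is additive and depends on the overlaps.

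The lower bounds in~\cite{HLL,WLLKG,WHHLL} constrain all codes of a given small weight, whereas ours concern the cost of transforming a given code. Aharonov and Zhou~\cite{AZ} proved impossibility results for degree reduction of general Hamiltonians in a different model.

\section{Preliminaries}

\subsection{Notation and useful lemmas}

Vector spaces and homology groups are over $\F$, and vectors are identified with their supports. Logarithms are to base two, $w\ge2$, and $[m]=\{1,\dots,m\}$. A cell complex $Y$ has \emph{bounded degree} if each cell is incident to $O(1)$ others, and $|Y|$ is its number of vertices. For a vertex set $U$, we write $\delta U$ for the set of edges leaving $U$. A \emph{filling} of a graph $G$ is a connected two-dimensional cell complex $Y\supseteq G$ with $H_1(Y)=0$.

\begin{lemma}[Parsimonious cones~\cite{Ber,HLL,YCHLW}]\label{lem:cone}
A bounded-degree graph on $m$ vertices has a bounded-degree filling with $O(m\log 2m)$ vertices.
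\end{lemma}

\begin{lemma}[Expanders; see~\cite{Alon}]\label{lem:exp}
There is a constant $\gamma>0$ such that, for every $m\ge2$, some bounded-degree graph on $m$ vertices has second smallest Laplacian eigenvalue at least $\gamma$.
\end{lemma}

We call a graph with this eigenvalue bound an \emph{expander}, and we count the one-vertex graph as an expander. Adding edges preserves the bound. So do Cartesian products, whose Laplacian eigenvalues are sums of those of the factors. In an expander, $|\delta U|\ge\gamma|U|/2$ for every set $U$ of at most half the vertices.

\begin{lemma}[Good codes~{\cite[Theorem 2]{PK}}]\label{lem:good}
There are constants $w_0,c_0$ such that, for every integer $L\ge1$, some CSS code of weight at most $w_0$ has at most $c_0L$ qubits, rate at least $1/2$ and distance at least $L$.
\end{lemma}

The codes of~\cite{PK} have length $\Theta(p^3)$, where $p$ runs through the large primes of a fixed residue class. Consecutive lengths therefore differ by a bounded factor, which gives the statement for every $L$.

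\subsection{Chain complexes and stabilizer codes}

A code always comes with a list of nontrivial checks, which may be redundant. It has \emph{weight} at most $w$ if each check acts on at most $w$ qubits and each qubit belongs to at most $w$ checks. Phases do not affect the parameters, so we ignore them and regard Pauli operators as vectors in $\F^{2n}$. The \emph{complex} of a code $C$ is
\[
C_2=\F^{\text{checks}}\xrightarrow{\ \partial_2\ }C_1=\F^{2n}\xrightarrow{\ \partial_1\ }C_0=\F^{\text{checks}},
\]
where $\partial_2$ sends a check to its Pauli operator and $\partial_1$ computes the syndrome. The nontrivial logical operators are the cycles in $C_1$ that are not boundaries.

For a CSS code, this complex is the direct sum of the \emph{CSS complex}
$\F^{X\text{ checks}}\to\F^n\to\F^{Z\text{ checks}}$
and its transpose. Cycles of the CSS complex are $X$ logical operators and cocycles are $Z$ logical operators. Tensor products of codes always refer to CSS complexes.

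\subsection{Framework of local replacements}

The Tanner graph of $C$ joins each check to the qubits it acts on. Each basis vector of the complex of $C$ sits at a vertex of this graph. When the rows and columns of a matrix are placed at vertices, its \emph{range} is the largest distance between the row and the column of a nonzero entry.

\begin{definition}\label{def:local}
A code $\cC$ is an \emph{$R$-local replacement} of $C$ if its qubits and checks can be placed at vertices of the Tanner graph of $C$ so that
\begin{enumerate}
\item the boundary maps $\td_2,\td_1$ of $\cC$ have range at most $R$, and
\item there are chain maps $f\colon C\to\cC$ and $g\colon\cC\to C$ of range at most $R$ with $g_1f_1=\id$.
\end{enumerate}
\end{definition}

By composing the placements and the maps, an $R'$-local replacement of $\cC$ is an $R(R'+1)$-local replacement of $C$.

The usual way to build replacements is the embedding framework of~\cite{Yuan}. Say that a CSS complex $\cC$ is a \emph{gadget substitution} for a CSS complex $C$ if $\cC=\bigoplus_v\cC^v$, with one summand for each check and qubit $v$ of $C$, and $\td=\partial^0+\epsilon$ has the following form. The map $\partial^0$ preserves each $\cC^v$, and the homology of $(\cC^v,\partial^0)$ is $\F$ in the degree of $v$ and zero otherwise. The map $\epsilon$ has blocks only from an $X$ check to an adjacent qubit, from a qubit to an adjacent $Z$ check, and from an $X$ check to an overlapping $Z$ check. Finally, $\epsilon$ induces the boundary map of $C$ on the homology of the gadgets.

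\begin{lemma}\label{lem:gadget}
A gadget substitution is a $2$-local replacement.
\end{lemma}

\begin{proof}
Place $\cC^v$ at $v$. Split each $\cC^v$ into its homology and an acyclic part. This gives an inclusion $\iota$, a projection $p$ and a homotopy $h$, all of range $0$, with $p\iota=\id$, $\id+\iota p=\partial^0h+h\partial^0$, and $h\iota$, $ph$, $h^2$ all zero. The homological perturbation lemma~\cite{Cra}, whose relevance to this framework is noted in~\cite{YB}, states that
\[
f=\sum_{j\ge0}(h\epsilon)^j\iota,\qquad g=\sum_{j\ge0}p(\epsilon h)^j
\]
are chain maps with $gf=\id$, where the homology of the gadgets carries the differential $p\epsilon f$. The blocks of $p\epsilon f$ from $X$ checks to $Z$ checks vanish for degree reasons, so it is the boundary map of $C$. Since $\epsilon$ moves strictly forward in the order ($X$ check, qubit, $Z$ check), the sums are finite and have range at most $2$. On the full complexes, use $f\oplus g^T$ and $g\oplus f^T$.
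\end{proof}

We need the following theorem only for $w=O(1)$.

\begin{theorem}[{\cite[Theorem 1.1 and Sections 4.1, 5.2]{HLL}}]\label{thm:HLL}
Every $[[n,k,d]]$ CSS code of weight at most $w$ has a gadget substitution with parameters $[[O(nw^2\log w),k,\Omega(dw)]]$, check weight $\le5$ and qubit weight $\le6$.
\end{theorem}

\section{Filling a product of graphs}

This section builds the complexes that will replace the checks. It does not involve codes.

\subsection{Filling paths joined by chords}

A \emph{chord system} consists of the following data. There are sets $T_1,\dots,T_m$ of positive integers, called \emph{times}, with $|T_q|\le w$ and $|\bigcup_qT_q|\le\mu$. For each $q\in[m]$ there is a path $\pi_q$ through the vertices $(q,t)$, $t\in\{0\}\cup T_q$, in increasing order of $t$. For each $t>0$ there is a possibly empty list $q_1<q_2<\dots<q_{2p}$ of indices whose sets contain $t$, and a \emph{chord} joins $(q_{2i-1},t)$ to $(q_{2i},t)$ for each $i\in[p]$. Write
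\[
\Lambda=\log(2+\mu/w).
\]

\begin{lemma}\label{lem:merge}
The paths and chords of a chord system have a bounded-degree filling $M$ with $|M|=O(mw\Lambda)$. It contains a tree $\tau$ with $O(m)$ vertices that passes through every vertex $(q,0)$.
\end{lemma}

\begin{proof}
Take the binary tree whose nodes at height $h=0,\dots,\lceil\log m\rceil$ are the nonempty sets $[m]\cap(i2^h,(i+1)2^h]$. For a node $\nu$, let $T_\nu^0=\{0\}\cup\bigcup_{q\in\nu}T_q$. Create a vertex $(\nu,t)$ for each $t\in T^0_\nu$, and join consecutive times by \emph{horizontal} edges. At the leaves, these are the paths $\pi_q$. If $\nu$ has parent $\nu^+$, join each $(\nu,t)$ to $(\nu^+,t)$ by a \emph{vertical} edge. Let $\tau$ be the part of this graph at time $0$. Now add the chords and two kinds of faces.
\begin{itemize}
\item For each chord at time $t$, add a face bounded by the chord and the path of vertical edges at time $t$ between its ends.
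\item For each horizontal edge $(\nu,t)(\nu,t')$ below the root, add a face bounded by this edge, the two vertical edges above its ends, and the horizontal path from $(\nu^+,t)$ to $(\nu^+,t')$.
\end{itemize}

The vertical edges and the horizontal path of the root form a spanning tree, so the complex is connected. Given a cycle, use the first kind of face to remove its chords. Then use the second kind to remove its horizontal edges at heights $0,1,\dots$ in turn, up to the children of the root. What remains lies in the spanning tree and is therefore zero. Hence $H_1=0$.

Every vertex has degree at most $6$. A chord lies on one face and a horizontal edge on at most three. The vertical edge above $(\nu,t)$ lies on at most two faces of the second kind. It lies on the face of a chord only if the chord has time $t$ and exactly one end in $\nu$. There are at most two such chords, because $\nu$ is an interval and the chords at time $t$ span disjoint intervals.

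The faces may be long, but each is bounded by a simple cycle. Triangulate each one in zigzag fashion, which adds at most two edges at each of its vertices. A vertex lies on $O(1)$ faces, so the resulting complex $M$ has bounded degree. Its vertices and homology are unchanged.

There are at most $2m/2^h$ nodes at height $h$, and each has at most $1+\min\{2^hw,\mu\}$ vertices. Thus
\[
|M|\le 4m+2m\sum_{h\ge0}\min\{w,\mu/2^h\}=O(mw\Lambda).\qedhere
\]
\end{proof}

\subsection{Filling the product}

Let $G_1,G_2,G_3$ be connected bounded-degree graphs. Suppose that $G_1$ has vertex set $[m]$, that $G_2$ has vertex set $\{0,\dots,\ell-1\}$ with $\ell>w$ and contains the path $0,1,\dots,\ell-1$, and that $G_3$ has a distinguished vertex $a_0$. Let $\Pi=G_1\,\square\,G_2\,\square\,G_3$ be the Cartesian product. We place a chord system in $\Pi$ by identifying $\pi_q$ with an initial segment of the path $(q,0,a_0),(q,1,a_0),\dots$.

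\begin{lemma}\label{lem:product}
The graph $\Pi$ together with the chords has a bounded-degree filling $Y$ with
\[
|Y|=O\Big(|\Pi|+mw\Lambda+\sum_{i=1}^3|G_i|\log 2|G_i|\Big).
\]
\end{lemma}

\begin{proof}
Add to $\Pi$ the square faces given by products of two edges from different factors. By the K\"unneth formula, $H_1(\Pi)$ is then generated by cycles in the three \emph{axes}
\[
G_1\times\{0\}\times\{a_0\},\qquad \{1\}\times G_2\times\{a_0\},\qquad \{1\}\times\{0\}\times G_3.
\]
Glue the complex $M$ of Lemma~\ref{lem:merge} to $\Pi$ along the paths $\pi_q$. Let $J$ be the union of $\tau$ and the first axis. It is a connected bounded-degree graph on $O(m)$ vertices. Attach fillings from Lemma~\ref{lem:cone} to $J$, to the second axis and to the third axis. The result $Y$ is connected and has bounded degree and the stated size.

Let $z$ be a cycle in $Y$. Each of the three fillings meets the rest of $Y$ in a connected graph. The part of $z$ inside a filling can thus be closed up within that graph to a cycle of the filling, which is a boundary. So we may assume that $z=z_\Pi+z_M$, with $z_\Pi$ in $\Pi$ and $z_M$ in $M$.

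The set $\partial z_\Pi=\partial z_M$ lies on the paths $\pi_q$. Let $p$ be the sum, over its vertices, of the segments of these paths leading back to time $0$. Then $z_\Pi+p$ and $z_M+p$ have the same boundary, which is an even set of vertices $(q,0)$. Choose chains $y$ in $\tau$ and $y'$ in the first axis with that boundary. Then
\[
z=(z_M+p+y)+(z_\Pi+p+y')+(y+y')
\]
is a sum of cycles in $M$, in $\Pi$ and in $J$. Each of them is a boundary in $Y$.
\end{proof}

\section{Weight reduction of a stabilizer code}\label{sec:construction}

Fix an $[[n,k,d]]$ stabilizer code $C$ of weight at most $w$ and an integer $1\le L\le w$. Number the qubits and the checks of $C$ by positive integers. We first concatenate $C$ with a patch code, which gives a code $C'$ with large distance and constant qubit weight. We then replace each long check of $C'$ by a filling.

\subsection{The qubit patch}

Let $Q$ be the code of Lemma~\ref{lem:good}, and let $\kappa\le c_0L$ be its dimension.

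\begin{lemma}\label{lem:basis}
There are a qubit $a_0$ of $Q$, a cocycle $\zeta$, and cycles $\xi_1,\dots,\xi_\kappa$ representing a basis of $H_1(Q)$, such that $\xi_1\cap\zeta=\{a_0\}$ and $\xi_b\cap\zeta=\emptyset$ for $b\ge2$.
\end{lemma}

\begin{proof}
Let $\zeta$ be a nontrivial cocycle with minimal support, and pick $a_0\in\zeta$. There is no nonzero cocycle $\zeta'\subsetneq\zeta$, since one of $\zeta'$ and $\zeta+\zeta'$ would be nontrivial. A vector supported in $\zeta$ is a cocycle exactly when it is orthogonal to the restrictions of all boundaries to $\zeta$. These restrictions are therefore all the even-weight vectors on $\zeta$. Choose a basis of $H_1(Q)$ in which only the first element pairs nontrivially with $\zeta$, and add boundaries to obtain the required restrictions.
\end{proof}

Set $\ell=w+\kappa=O(w)$. Let $S$ be the surface code obtained as the product of the chain complex of the path $0,1,\dots,\ell-1$ with its transpose. Its qubits include the $\ell^2$ \emph{sites} $(i,j)$, and each of its checks acts on exactly two sites, which are adjacent in the grid. Its homology is $\F$ in degree $1$ and zero otherwise. Each row of sites $\row_i$ is a cycle, each column $\col_j$ is a cocycle, and $\langle\col_j,\row_i\rangle=1$.

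The \emph{patch} is the CSS code
\[
K\colon\quad (S\otimes Q)_3\to(S\otimes Q)_2\to(S\otimes Q)_1 .
\]
It has constant weight and $O(\ell^2L)$ qubits. Among them are the \emph{site qubits} $(i,j,a)$, where $a$ is a qubit of $Q$. The definition of the product gives the following property.
\begin{itemize}
\item[$(*)$] Two site qubits in a common check of $K$ either have adjacent sites and the same $a$, or have the same site and coordinates $a,a'$ in a common check of $Q$.
\end{itemize}

\begin{lemma}\label{lem:patch}
The patch has dimension $\kappa$ and distance at least $\ell L$. The cycles $\row_i\otimes\xi_b$, $b\in[\kappa]$, form a basis of its $X$ logical operators. The classes of $\row_i\otimes\xi_b$ and of the cocycle $\col_i\otimes\zeta$ do not depend on $i$.
\end{lemma}

\begin{proof}
The K\"unneth formula gives $H_2(S\otimes Q)=H_1(S)\otimes H_1(Q)$, and likewise for cohomology. This proves everything except the distance. For each $j$, the contraction $\sigma\otimes a\mapsto\langle\col_j,\sigma\rangle a$ is a chain map that induces an isomorphism $H_2(S\otimes Q)\to H_1(Q)$. It sends a nontrivial cycle $z$ to a vector of weight at least $L$, so $z$ contains at least $L$ site qubits in column $j$. Summing over $j$ gives $|z|\ge\ell L$. For cocycles, transpose the complexes and contract with the rows.
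\end{proof}

\subsection{Concatenation}

The code $C'$ has one patch for each qubit $q$ of $C$. We call its qubits the \emph{data qubits}. If a check $s$ of $C$ acts on $q$, let $i(q,s)\in[w]$ be the rank of $s$ among the checks that act on $q$. The checks of $C'$ are of three kinds.
\begin{itemize}
\item The \emph{short checks} are the checks of the patches.
\item The \emph{freezing checks} are $X(\row_{w+b-1}\otimes\xi_b)$ for $b=2,\dots,\kappa$, in every patch.
\item For each check $s$ of $C$ there is a \emph{lifted check} $\bar s$. It is obtained from $s$ by substituting $X(\row_i\otimes\xi_1)$ for $X_q$ and $Z(\col_i\otimes\zeta)$ for $Z_q$ in patch $q$, where $i=i(q,s)$. For $Y_q$ we substitute the product of the two.
\end{itemize}
The freezing and lifted checks are called \emph{long}.

\begin{claim}\label{clm:concat}
The code $C'$ has $O(nw^2L)$ qubits, dimension $k$, distance at least $d\ell L$ and constant qubit weight.
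\end{claim}

\begin{proof}
By Lemmas~\ref{lem:basis} and~\ref{lem:patch}, a patch with its freezing checks encodes one qubit with distance at least $\ell L$, and the substituted operators represent its logical $X$ and $Z$. Thus $C'$ is the concatenation of $C$ with this code. Each row and each column of a patch is used by at most one long check, so a data qubit lies in at most two long checks.
\end{proof}

\subsection{Fillings for the long checks}

Let $s$ be a long check, and index the patches it acts on by $[m]$ in increasing order. In each such patch $q$ it acts within row $i$ and column $i$, for a single value of $i$. Take bounded-degree expanders $G_1$ on $[m]$, $G_2$ on $\{0,\dots,\ell-1\}$ and $G_3$ on the qubits of $Q$. Add edges so that $G_2$ contains the path $0,\dots,\ell-1$ and $G_3$ joins any two qubits in a common check of $Q$. Let $\Pi_s$ be the product of the three graphs. The \emph{port map} $\varphi_s$ sends the support of $s$ to $\Pi_s$ by folding the row onto the column:
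\[
(i,j,a)\mapsto(q,j,a),\qquad (j,i,a)\mapsto(q,j,a)\qquad\text{in patch }q.
\]
Each vertex has at most two preimages.

For a lifted check $\bar s$ we define a chord system whose times are the checks of $C$. Let $T_q$ be the set of checks that act on $q$. At time $t$, list the qubits at which the single-qubit factors of $s$ and $t$ anticommute. There is an even number of them. The vertex $(q,t)$ of the chord system is then the vertex $(q,i(q,t),a_0)$ of $\Pi_{\bar s}$. For a freezing check, take $m=1$ and $T_1=\emptyset$. In both cases, Lemma~\ref{lem:product} gives a filling, which we denote by $Y_s$ for the long check $s$.

A \emph{conflict} of two Pauli operators is a qubit at which their factors anticommute.

\begin{lemma}\label{lem:pairs}
Let two distinct checks of $C'$ be given, at least one of them long. Their conflicts can be partitioned into pairs $\{u,v\}$ so that, for each long check $s$ among the two, $\varphi_s(u)$ and $\varphi_s(v)$ are equal or adjacent in $Y_s$.
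\end{lemma}

\begin{proof}
The number of conflicts is even because the checks commute. Suppose that one check is short. Two adjacent sites in $\row_i\cup\col_i$ are both in the row or both in the column. By $(*)$, the ports of any two conflicts are therefore adjacent in $\Pi_s$, and any pairing works.

A freezing check has no conflicts with other long checks, since $\xi_b\cap\zeta=\emptyset$ for $b\ge2$.

It remains to consider two lifted checks $\bar s$ and $\bar t$. In a common patch $q$, put $i=i(q,s)$ and $j=i(q,t)$, so that $i\ne j$. Since $\xi_1\cap\zeta=\{a_0\}$, there are only two possible conflicts in this patch. The qubit $(i,j,a_0)$ is a conflict when $s$ has an $X$ component at $q$ and $t$ has a $Z$ component there. The qubit $(j,i,a_0)$ is a conflict in the opposite situation. Both have port $(q,t)$ in $Y_{\bar s}$ and port $(q,s)$ in $Y_{\bar t}$. If both are conflicts, pair them with each other. Exactly one is a conflict precisely when $s$ and $t$ anticommute at $q$. Pair these remaining conflicts consecutively in the order of $q$. Their ports are joined by chords in both fillings.
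\end{proof}

Fix these pairings. For each pair, let $e_s(u,v)$ be an edge of $Y_s$ joining the two ports, or zero if the ports coincide. In either case $\partial e_s(u,v)=\varphi_s(u)+\varphi_s(v)$.

\subsection{Gauging the long checks}

The code $\cC$ consists of the data qubits and one ancilla qubit on each edge of each $Y_s$. Its checks are as follows.
\begin{itemize}
\item For each face $F$ of a filling, there is a check $\sB_F=Z(\partial F)$.
\item For each short check $t$, there is a check $\sD_t=t\cdot\prod Z(e_s(u,v))$. The product runs over all long checks $s$ and all pairs $\{u,v\}$ of conflicts of $s$ and $t$.
\item For each vertex $y$ of $Y_s$, there is a check $\sA_{s,y}$. It starts as $X(\delta y)$ times the restriction of $s$ to $\varphi_s^{-1}(y)$, and is then corrected. For every two long checks, written in a fixed order $(s,t)$, and each pair of their conflicts, written in a fixed order $(u,v)$,
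\[
\text{multiply }\sA_{s,\varphi_s(u)}\text{ by }Z(e_t(u,v)),\qquad
\text{multiply }\sA_{t,\varphi_t(v)}\text{ by }Z(e_s(u,v)).
\]
\end{itemize}

\begin{lemma}
The checks of $\cC$ commute. If $C$ is CSS, then $\cC$ is CSS up to Hadamard gates on ancillas.
\end{lemma}

\begin{proof}
The checks $\sB_F$ and $\sD_t$ act on ancillas only by $Z$, so they commute among themselves. Each $\sB_F$ commutes with $\sA_{s,y}$ because $\partial F$ is a cycle. In the commutator of $\sD_t$ and $\sA_{s,y}$, the data and the ancillas each contribute the parity of the number of conflicts of $s$ and $t$ with port $y$. Two checks $\sA_{s,y}$ and $\sA_{s,y'}$ have disjoint data supports, and their corrections lie outside $Y_s$, so they commute.

Now take $\sA_{s,y}$ and $\sA_{t,y'}$ with $s\ne t$ in the fixed order. For a conflict $u$, let $\alpha_u$ indicate that $\varphi_s(u)=y$ and let $\beta_u$ indicate that $\varphi_t(u)=y'$. The two data qubits and the two corrections of a pair $(u,v)$ contribute
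\[
\alpha_u\beta_u+\alpha_v\beta_v+\alpha_u(\beta_u+\beta_v)+\beta_v(\alpha_u+\alpha_v)=0
\]
to the commutator, and there are no other contributions.

If $C$ is CSS, so is $C'$, and conflicts occur only between checks of opposite types. Apply a Hadamard gate to every edge of $Y_s$ for each long check $s$ of type $Z$. Every check of $\cC$ then has a single type.
\end{proof}

\section{Code parameters}

We prove the following statement, which contains both upper bounds.

\begin{theorem}\label{thm:general}
Let $C$ be an $[[n,k,d]]$ stabilizer code of weight at most $w$. Suppose it has $r$ checks, each sharing a qubit with at most $\mu$ checks, itself included. For every integer $1\le L\le w$, it has a $6$-local replacement of constant weight with parameters
\[
\big[\big[\,O\big(nw^2(L+\log(2+\mu/w))+rw\log w\big),\;k,\;\Omega(dwL)\,\big]\big].
\]
If $C$ is CSS, the replacement is CSS with check weight $\le5$ and qubit weight $\le6$.
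\end{theorem}

Theorem~\ref{thm:main} follows because $r\le nw$ and we may take $\mu\le w^2$. Theorem~\ref{thm:overlap} is the case $L=1$, $r=O(n)$.

We show below that $\cC$ is a $2$-local replacement of constant weight with these parameters. In the CSS case we then apply Theorem~\ref{thm:HLL} to $\cC$. Since $\cC$ has constant weight, this costs only constant factors in length and distance. By Lemma~\ref{lem:gadget}, the result is a $6$-local replacement of $C$.

\subsection{Check weight and qubit weight}

A data qubit lies in $O(1)$ checks of $C'$, and hence in $O(1)$ pairs of conflicts. A vertex of a filling is the port of at most two qubits, so each vertex and each edge is involved in $O(1)$ pairs. A short check is also involved in $O(1)$ pairs. Since the fillings have bounded degree, every check of $\cC$ has constant weight and every ancilla lies in $O(1)$ checks. A data qubit lies in the same number of checks as it did in $C'$.

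\subsection{Number of qubits}

There are $O(nw^2L)$ data qubits. All three factors of $\Pi_s$ have $O(w)$ vertices. By Lemma~\ref{lem:product}, the lift of a check of weight $m$ therefore uses
\[
O(mwL+mw\Lambda+w\log w)
\]
ancillas. The weights of the checks sum to at most $nw$, so the lifted checks use $O(nw^2(L+\Lambda)+rw\log w)$ ancillas in total. There are $O(nL)$ freezing checks, and each uses $O(wL+w\log w)=O(w^2)$ ancillas.

\subsection{Code dimension}

Let $\cS$ be the stabilizer group of $\cC$, and let $\cN$ be the group of Pauli operators that commute with it. Define $\cS'$ and $\cN'$ in the same way for $C'$. Let $\cN_0\subseteq\cN$ consist of the operators with no $X$ component on any ancilla, and let $\rho$ denote restriction to the data qubits.

Fix a root $o_s$ and a spanning tree in each $Y_s$. For a Pauli operator $P$ on the data, let $\eta_s(P)$ be the sum of the tree paths from $\varphi_s(u)$ to $o_s$, over the conflicts $u$ of $P$ and $s$. Put
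\[
\hat P=P\cdot\prod_{s\text{ long}}Z(\eta_s(P)).
\]
The map $P\mapsto\hat P$ is linear and preserves commutation. The operator $\hat P$ commutes with every $\sB_F$ and with every $\sA_{s,y}$, $y\neq o_s$. Its commutators with $\sA_{s,o_s}$ and $\sD_t$ equal those of $P$ with $s$ and $t$.

\begin{lemma}\label{lem:logical}
We have $\cN=\cN_0\cS$, and $\rho$ induces an isomorphism $\cN_0/(\cN_0\cap\cS)\cong\cN'/\cS'$. In particular, $\cC$ has dimension $k$.
\end{lemma}

\begin{proof}
Let $E\in\cN$. Its $X$ component on $Y_s$ is a cocycle, because $E$ commutes with the face checks. Since $H^1(Y_s)=0$, this component equals $\delta U_s$ for some vertex set $U_s$. Hence
\begin{equation}\label{eq:clean}
E_0=E\cdot\prod_s\prod_{y\in U_s}\sA_{s,y}\ \in\ \cN_0 .
\end{equation}

Each $Y_s$ is connected. A product of checks therefore lies in $\cN_0$ exactly when, for every $s$, it contains all of the $\sA_{s,y}$ or none of them. Since $\rho(\prod_y\sA_{s,y})=s$ and $\rho(\sD_t)=t$, we get $\rho(\cN_0\cap\cS)=\cS'$. On $\cN_0$ the map $\rho$ preserves commutation, so $\rho(\cN_0)\subseteq\cN'$. The map $P\mapsto\hat P$ shows that equality holds.

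Finally, an element of $\cN_0$ that is trivial on the data has the form $\prod_sZ(z_s)$. Commutation with the $\sA_{s,y}$ makes each $z_s$ a cycle. Since $H_1(Y_s)=0$, each $Z(z_s)$ is a product of face checks of $Y_s$. Thus the kernel of $\rho$ on $\cN_0$ lies in $\cS$.
\end{proof}

\subsection{Code distance}

\begin{lemma}
The distance of $\cC$ is at least $\min\{1,\gamma/4\}\cdot d\ell L$.
\end{lemma}

\begin{proof}
Let $E\in\cN\setminus\cS$. In~\eqref{eq:clean} we may replace $U_s$ by its complement, so assume that it contains at most half the vertices of $\Pi_s$. Since $\Pi_s$ is an expander,
\[
|\delta U_s|\ge\frac\gamma2\,|U_s\cap\Pi_s|\ge\frac\gamma4\,|\varphi_s^{-1}(U_s)|.
\]
By Lemma~\ref{lem:logical}, $\rho(E_0)$ is a nontrivial logical operator of $C'$. Claim~\ref{clm:concat} now gives
\[
d\ell L\le|\rho(E_0)|\le|\rho(E)|+\sum_s|\varphi_s^{-1}(U_s)|
\le|\rho(E)|+\frac4\gamma\sum_s|\delta U_s|\le\max\{1,4/\gamma\}\,|E|.\qedhere
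\]
\end{proof}

\subsection{Locality}

Place the qubits of patch $q$ and its checks $\sD_t$ at $q$, together with the qubits and checks of the fillings for its freezing checks. Place the qubits and checks of $Y_{\bar s}$ at $s$. The checks of $\cC$ then have range at most $2$.

To define $f_1$, substitute $X(\row_0\otimes\xi_1)$ for $X_q$ and $Z(\col_0\otimes\zeta)$ for $Z_q$ in patch $q$, and then apply $P\mapsto\hat P$. This map has range at most $1$ and preserves commutation. Let $f_0$ send $s$ to $\sA_{\bar s,o_{\bar s}}$. The commutation relations of $\hat P$ say that $\td_1f_1=f_0\partial_1$.

For a check $s$ of $C$, the operator $f_1\partial_2s$ lies in $\cN_0$. By Lemma~\ref{lem:patch}, its data part is $\bar s$ times a product of short checks $t$ from patches adjacent to $s$. Multiply it by $\prod_y\sA_{\bar s,y}$ and by the corresponding $\sD_t$. The result is trivial on the data and is supported on fillings within distance $2$ of $s$. As in the proof of Lemma~\ref{lem:logical}, it is a product of face checks of those fillings. We have written $f_1\partial_2s$ as a product of checks within distance $2$ of $s$, and this defines $f_2$.

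Let $g_1$ be the adjoint of $f_1$ with respect to the commutation forms, and let $g_2=f_0^T$ and $g_0=f_2^T$. In the complex of any code, $\partial_1$ is the adjoint of $\partial_2$, so $g$ is a chain map of range at most $2$. Since $f_1$ preserves commutation, $g_1f_1=\id$. This completes the proof of Theorem~\ref{thm:general}.

\section{Application: dense codes and large alphabets}

Every code has a list of at most $n$ checks, so we may always take $w=\mu=n$ in Theorem~\ref{thm:overlap}.

\begin{corollary}
Every $[[n,k,d]]$ CSS code can be reduced to an $[[O(n^3),k,\Omega(dn)]]$ code with check weight $\le5$ and qubit weight $\le6$.
\end{corollary}

Here $L=1$, so $Q$ can be a single qubit and no good qLDPC code is used. A random CSS code of linear dimension and distance thus yields a qLDPC code with parameters $[[O(n^3),\Omega(n),\Omega(n^2)]]$. The corresponding results of~\cite{HLL} have a logarithmic loss in either the length or the distance. Their version with $O(n^3)$ qubits is also local in three dimensions, which we do not claim for ours.

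The next corollary covers qLDPC codes over an alphabet of $b$ qubits.

\begin{corollary}
Suppose the qubits of an $[[n,k,d]]$ stabilizer code are divided into blocks of size $b$, so that each check meets $O(1)$ blocks and each block meets $O(b)$ checks. Then the code has an $O(1)$-local replacement of constant weight with parameters $[[O(nb^2),k,\Omega(db)]]$.
\end{corollary}

\begin{proof}
There are $O(n)$ checks, and we may take $w=\Theta(b)$ and $\mu=O(b)$ in Theorem~\ref{thm:overlap}.
\end{proof}

\section{Discussion}

\subsection{On optimality of the distance}

Hsieh, Li and Lin~\cite[Section 7.1.3]{HLL} argue heuristically that a qubit gadget must be $w$ times larger than its distance, because $w$ checks need access to its logical operator. Theorem~\ref{thm:lower}(a) confirms this ratio for the code as a whole, without assuming any gadget structure. Together with Theorem~\ref{thm:main}, it determines the cost of a range of target distances. For $dw\log w\le D\le dw^2$, the worst-case number of qubits that a local procedure needs to reach constant weight and distance $\Omega(D)$ is
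\[
N=\Theta\big(nw\cdot D/d\big).
\]

\subsection{On optimality of the qubit count}

Theorem~\ref{thm:lower}(b) shows that the factor $w^2$ is necessary. The bound does not depend on $R$, so it holds even if the range is allowed to grow arbitrarily with $w$. The factor $\log w$ was expected in~\cite[Section 7.1.2]{HLL} to be necessary whenever $w=o(n)$. Theorem~\ref{thm:overlap} shows that a stronger hypothesis is needed. For codes with $O(n)$ checks it gives $O(nw^2\log(2+n/w))$ qubits, which is $o(nw^2\log w)$ for $w=n^{1-o(1)}$. The proofs of both lower bounds are in Appendix~\ref{app:lower}.

\section*{AI usage disclosure}
The results and text of this paper were produced by an AI system. No computer experiments were used.

\appendix
\section{Proofs of the lower bounds}\label{app:lower}

\subsection{Derivatives along an edge}

Let $w\ge\max\{8,2w_0\}$ and $\lambda=\lfloor w/4\rfloor\ge2$. Let $\Gamma$ be a connected finite cover of the complete bipartite graph $K_{\lambda,2\lambda}$ with girth greater than $10R$. There are arbitrarily large such covers, because free groups are residually finite. The graph $\Gamma$ has a part $I$ of $m$ vertices of degree $2\lambda$ and a part $J$ of $2m$ vertices of degree $\lambda$. Every non-backtracking path of length at most $5R$ is the unique geodesic between its ends. Let $B\colon\F^I\to\F^J$ be the biadjacency matrix, and let $A=B^T$. We regard both as complexes in degrees $1$ and $0$.

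Suppose the rows and columns of a matrix $M$ are placed at vertices of $\Gamma$, and that $M$ has range at most $2R$. For an edge $e$, obtain $\nabla_eM$ from $M$ by keeping the entries whose row and column are joined by a geodesic through $e$, and setting the others to zero.

\begin{lemma}[Leibniz rule]\label{lem:leibniz}
If $M$ and $M'$ have range at most $R$, then
\[
\nabla_e(MM')=(\nabla_eM)M'+M(\nabla_eM').
\]
\end{lemma}

\begin{proof}
Consider a nonzero term $M(x,y)M'(y,z)$ of the product. The three geodesics between the positions of $x$, $y$ and $z$ sum, modulo $2$, to a cycle with at most $4R$ edges. By the girth bound this cycle is zero. So $e$ lies on the geodesic from $x$ to $z$ exactly when it lies on just one of the other two.
\end{proof}

In both proofs below, the input is a CSS code, and $C$ denotes its CSS complex. This is a direct summand of its full complex. A local replacement $\cC$ therefore gives chain maps $f\colon C\to\cC$ and $g\colon\cC\to C$ of range at most $R$ with $g_1f_1=\id$.

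\subsection{Proof of Theorem~\ref{thm:lower}(a)}

We prove the quantitative bound
\begin{equation}\label{eq:a}
\frac DN\le\frac{6c_0R\Delta}{\lambda}\cdot\frac dn .
\end{equation}

\paragraph{The code.} Let $Q$ be the code of Lemma~\ref{lem:good} for an arbitrary $L$. Delete redundant $Z$ checks, so that $H_0(Q)=0$. Let $C$ consist of degrees $2,1,0$ of $Q\otimes B$, as in~\cite{EKZ}. It has weight at most $w_0+2\lambda\le w$, and it has $n=2m\dim Q_1+m\dim Q_0\le3m\dim Q_1$ qubits. By the K\"unneth formula,
\[
H_1(C)=H_1(Q)\otimes\coker B,\qquad \dim\coker B\ge m.
\]
The rate is therefore at least $1/6$.

We claim that $d\ge L$. A nontrivial cycle of $C$ is sent to a nontrivial cycle of $Q$ by contraction with a suitable vector of $\ker B^T$, and contraction does not increase weight. A nontrivial cocycle of $C$ pairs nontrivially with some cycle $c\otimes j$ with $j\in J$, so it restricts to a nontrivial cocycle on the copy $Q\otimes j$ of $Q$. This proves the claim, and hence
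\begin{equation}\label{eq:rel}
d/n\ge1/(3c_0m).
\end{equation}
Fixing $\Gamma$ and letting $L$ grow gives an asymptotically good family.

\paragraph{Logical operators across an edge.} Project the Tanner graph of $C$ to $\Gamma$ by the second tensor factor. This does not increase distances, so $f$, $g$ and $\td$ have range at most $R$ over $\Gamma$.

At least $m$ vertices $j\in J$ are nonzero in $\coker B$. Call the edges at these vertices \emph{essential}. There are at least $\lambda m$ of them. Fix an essential edge $e=ij$ with $i\in I$.

There is a vector $b\in\F^I$ with $b_i=1$ such that $Bb$ vanishes within distance $R$ of $i$. To build it, root the ball of radius $R+1$ at $i$. This ball is a tree. Working outward, whenever a vertex of $J$ within distance $R$ has a parent with value $1$, give value $1$ to exactly one of its children. All other values are $0$.

Let $c$ be a nontrivial cycle of $Q$ and put $y=c\otimes b\in C_2$. Then $(\nabla_e\partial_2)y=c\otimes j$. Also, $\partial_2y=c\otimes Bb$ is supported at distance greater than $R$ from $i$, so $(\nabla_ef_1)\partial_2y=0$. Apply Lemma~\ref{lem:leibniz} to both sides of $\td_2f_2=f_1\partial_2$ and evaluate at $y$. This gives
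\[
(\nabla_e\td_2)f_2y=f_1(c\otimes j)+\td_2(\nabla_ef_2)y .
\]
The cycle $f_1(c\otimes j)$ is not a boundary, because $g_1$ sends it to the nontrivial cycle $c\otimes j$. The left side is therefore a nontrivial logical operator of $\cC$. It lies in the image of $\nabla_e\td_2$, so this matrix has at least $D$ nonzero entries.

\paragraph{Counting.} The matrix $\td_2$ has at most $2\Delta N$ nonzero entries, and each of them survives in $\nabla_e\td_2$ for at most $R$ edges $e$. Summing over the essential edges gives $\lambda mD\le2R\Delta N$. With~\eqref{eq:rel}, this proves~\eqref{eq:a}. \qed

\subsection{Proof of Theorem~\ref{thm:lower}(b)}

We prove the quantitative bound
\begin{equation}\label{eq:b}
N\ge\frac{\lambda^2n}{20\Delta^2}.
\end{equation}

Let $E^*$ be the set of edges of $\Gamma$ outside a fixed spanning tree. Then $|E^*|\ge2\lambda m-3m\ge\lambda m/2$. Write $A_e=\nabla_eA$ and $B_e=\nabla_eB$. Each of these matrices has a single nonzero entry. Let $W\subseteq\Hom(\F^J,\F^I)$ be the space of matrices $Au+vA$, where $u$ and $v$ are endomorphisms of $\F^J$ and $\F^I$ of range at most $3R$.

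\begin{lemma}\label{lem:indep}
The matrices $A_e$, $e\in E^*$, are linearly independent modulo $W$.
\end{lemma}

\begin{proof}
Suppose that a sum $M$ of these matrices equals $Au+vA$. Choose $u$ and $v$ so that the larger of their ranges, $h$, is as small as possible. It is even because $\Gamma$ is bipartite.

Assume that $h\ge2$. Let $i_0\in I$ and $j_1\in J$ be at distance $h-1$. Extend the geodesic between them by a neighbor $j_0$ of $i_0$ and a neighbor $i_1$ of $j_1$, without backtracking. Such extensions exist because all degrees are at least $2$. The vertices $j_0$ and $i_1$ are at distance $h+1$, so $M(i_1,j_0)=0$. The only neighbor of $i_1$ within distance $h$ of $j_0$ is $j_1$, and the only neighbor of $j_0$ within distance $h$ of $i_1$ is $i_0$. Hence
\[
0=M(i_1,j_0)=u(j_1,j_0)+v(i_1,i_0).
\]
The two extensions can be chosen independently. Both terms therefore equal a value $\sigma(j_1,i_0)$ that depends on neither choice. Set $\sigma=0$ on pairs at all other distances. Then $\sigma A$ agrees with $u$, and $A\sigma$ agrees with $v$, on all pairs at distance $h$. Replacing $(u,v)$ by $(u+\sigma A,\,v+A\sigma)$ leaves $M$ unchanged and lowers $h$, a contradiction.

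So $u$ and $v$ are diagonal, and $M(i,j)=u(j,j)+v(i,i)$ on every edge $ij$. The support of $M$ is thus an edge cut. A cut that avoids a spanning tree is empty, so $M=0$.
\end{proof}

\paragraph{The code.} Let $C=A\otimes B$ be the hypergraph product~\cite{TZ}:
\[
\F^{J\times I}\xrightarrow{\ \partial_2=(A\otimes1,\ 1\otimes B)\ }\F^{I\times I}\oplus\F^{J\times J}\xrightarrow{\ \partial_1=(1\otimes B,\ A\otimes1)\ }\F^{I\times J}.
\]
It has $n=5m^2$ qubits and $4m^2$ checks, so its rate is at least $1/5$. Its weight is at most $4\lambda\le w$, and its Tanner graph is $\Gamma\,\square\,\Gamma$.

\paragraph{Second derivatives.} Fix $e,e'\in E^*$. Let $\nabla$ be the derivative along $e$ in the first coordinate, and let $\nabla'$ be the derivative along $e'$ in the second. In $C$ we have $(\nabla\partial_1)(\nabla'\partial_2)=A_e\otimes B_{e'}$. The corresponding matrix in $\cC$ is
\[
\Theta_{e,e'}=(\nabla\td_1)(\nabla'\td_2).
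\]
Differentiating the identities $\td_2f_2=f_1\partial_2$, $g_0\td_1=\partial_1g_1$, $\td_1\td_2=0$ and $\partial_1\partial_2=0$ gives
\begin{align*}
(\nabla'\td_2)f_2&=f_1(\nabla'\partial_2)+(\nabla'f_1)\partial_2+\td_2(\nabla'f_2),
& (\nabla\td_1)\td_2&=\td_1(\nabla\td_2),\\
g_0(\nabla\td_1)&=(\nabla\partial_1)g_1+\partial_1(\nabla g_1)+(\nabla g_0)\td_1,
& \partial_1(\nabla'\partial_2)&=(\nabla'\partial_1)\partial_2 .
\end{align*}
Expand $g_0\Theta_{e,e'}f_2$ using the first line, and then expand the term containing $f_1(\nabla'\partial_2)$ using the second line. Since $f$ and $g$ are chain maps and $g_1f_1=\id$, we obtain
\begin{equation}\label{eq:theta}
g_0\Theta_{e,e'}f_2=A_e\otimes B_{e'}+\partial_1u+v\partial_2,
\end{equation}
where
\begin{align*}
u&=g_1(\nabla\td_2)(\nabla'f_2)+(\nabla g_1)f_1(\nabla'\partial_2),\\
v&=g_0(\nabla\td_1)(\nabla'f_1)+(\nabla g_0)f_0(\nabla'\partial_1).
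\end{align*}

The matrices $u$ and $v$ have range at most $3R$. Each is therefore a sum of products $\alpha\otimes\beta$ of single-entry matrices of range at most $3R$. It follows that $\partial_1u+v\partial_2$ is a sum of terms
\[
A\alpha\otimes\beta,\qquad \alpha A\otimes\beta,\qquad \alpha\otimes B\beta,\qquad \alpha\otimes\beta B .
\]
All of these vanish in the quotient
\[
\big(\Hom(\F^J,\F^I)/W\big)\otimes\big(\Hom(\F^I,\F^J)/W^T\big)
\]
of $\Hom(C_2,C_0)$. By Lemma~\ref{lem:indep} and its transpose, the matrices $A_e\otimes B_{e'}$ are linearly independent in this quotient. By~\eqref{eq:theta}, the $|E^*|^2$ matrices $\Theta_{e,e'}$ are linearly independent.

\paragraph{Counting.} The rows and columns of $\Theta_{e,e'}$ are indexed by checks of $\cC$, and an entry can be nonzero only if the two checks share a qubit. There are at most $\Delta^2N$ such ordered pairs. Hence
\[
\Delta^2N\ge|E^*|^2\ge\lambda^2m^2/4=\lambda^2n/20,
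\]
which is~\eqref{eq:b}. \qed

\end{document}
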